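\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On non-radial remainder terms in the Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
Ghoussoub and Moradifam showed that a radial potential $V=v(|x|)$ satisfies
\[
\int_{B_R}|\nabla u|^2dx-\Big(\frac{n-2}{2}\Big)^2\int_{B_R}\frac{u^2}{|x|^2}dx\ge\int_{B_R}Vu^2dx\quad\hbox{for all }u\in H^1_0(B_R)
\]
exactly when $y''+y'/r+vy=0$ has a positive solution on $(0,R)$. We remove the assumption of radial symmetry, with no loss in the constants. On a given ball, the same equation governs all potentials whose $L^{p(r)}$ means on the spheres $|x|=r$ are controlled by $v$. The exponent $p(r)$ is explicit, and optimal at every radius. Near the origin we give a necessary and sufficient condition for an individual potential $V\ge0$ with form bound different from one, and a formula for the best constant of every $V\ge 0$. Here $v$ must be an effective potential, defined by a coercive linear problem. The spherical mean of $V$ can be used instead if $|x|^2V=O(1/|\log|x||)$, and this rate is optimal. We also characterize the non-negative potentials that improve the Hardy inequality on an arbitrary bounded domain.

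\section{Introduction}
Throughout, $n\ge3$ and $\nu=\frac{n-2}{2}$. The unit sphere $\Sp\subset\R^n$ carries the uniform probability measure, and $\overline f(r)$ is the mean of $f$ on $\{|x|=r\}$. For a domain $\Omega\ni0$ and a measurable $V\ge-\nu^2/|x|^2$, consider the inequality
\[
({\rm H}_V)\qquad \int_\Omega|\nabla u|^2dx-\nu^2\int_\Omega\frac{u^2}{|x|^2}dx\ge\int_\Omega Vu^2dx\quad\hbox{for all }u\in H^1_0(\Omega).
\]
For $V\ge0$ we put $c(V)=\sup\{c\ge 0;\ ({\rm H}_{cV})\hbox{ holds}\}$.

Brezis and V\'azquez \cite{BV} proved that $c(1)>0$ on bounded domains. Potentials made of iterated logarithms were then found by Adimurthi, Chaudhuri and Ramaswamy \cite{ACR} and by Filippas and Tertikas \cite{FT}. Ghoussoub and Moradifam \cite{GM1} explained all of these by one theorem: if $V=v(|x|)\ge0$, then $({\rm H}_V)$ holds on $B_R$ if and only if
\[
({\rm D}_v)\qquad y''(r)+\frac{y'(r)}{r}+v(r)y(r)=0
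\]
has a positive solution on $(0,R)$. This grew into the theory of Bessel pairs \cite{GM2,RS}, in which the weights are again radial.

Less is known without symmetry. The general criteria ask for a positive solution of the partial differential equation itself (Agmon--Allegretto--Piepenbrink), or estimate $c(V)$ up to a factor by a capacity attached to the operator $-\Delta-\nu^2|x|^{-2}$; see Das and Pinchover \cite{DP}. Explicit sufficient conditions include the weighted $L^{n/2}$ bounds of \cite{FT,DFLNN} and conditions of Hille type \cite{FLW}. The closest sharp result is due to Hoffmann-Ostenhof and Laptev \cite{HL} (see also Roy \cite{Ro}). They proved that $-\Delta\ge\nu^2\Phi(x/|x|)|x|^{-2}$ on $\R^n$ if $\|\Phi\|_{L^p(\Sp)}\le1$ and $p\ge1+\frac{(n-2)^2}{2(n-1)}$. This concerns the single radial profile $r^{-2}$.

Our first theorem treats all profiles. For $0<r<R\le\infty$ and $s=r/R$, let
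\begin{equation}\label{p}
p(r)=\frac{2(n-1)-ns^{n-2}-(n-2)s^n}{2-ns^{n-2}+(n-2)s^n},\qquad
MV(r)=\Big\|V(r\,\cdot)+\frac{\nu^2}{r^2}\Big\|_{L^{p(r)}(\Sp)}-\frac{\nu^2}{r^2}.
\end{equation}
Thus $p\equiv n-1$ if $R=\infty$. If $R<\infty$, then $p(0^+)=n-1$ and $p(r)\sim2R/(R-r)$ as $r\to R$.

\begin{theorem}\label{global}
Let $0<R\le\infty$, and let $v\in L^1_{\rm loc}(0,R)$ satisfy $v\ge-\nu^2/r^2$. The following are equivalent.
\begin{enumerate}
\item $({\rm D}_v)$ has a positive solution on $(0,R)$.
\item $({\rm H}_V)$ holds on $B_R$ for every measurable $V\ge-\nu^2/|x|^2$, radial or not, such that $MV\le v$.
\end{enumerate}
The exponent is optimal. If $p$ is replaced by a measurable $\tilde p\ge1$ with $\tilde p<p$ on a set of positive measure, then for some $v$ the first statement is true and the second is false.
\end{theorem}

Since $MV=V$ for radial $V$, this contains the theorem of \cite{GM1}. It does not contain that of \cite{HL}, whose special profile allows a smaller exponent.

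One would like an equation that decides $({\rm H}_V)$ on $B_R$ for each individual $V$. This is impossible if its coefficients at $r$ are to be computed, invariantly under $O(n)$, from the values of $V$ on an annulus of fixed ratio around $|x|=r$.

\begin{proposition}\label{norule}
Let $R<\infty$ and $L>1$. There are bounded $V_1,V_2\ge0$ such that on each annulus $\{r<|x|<Lr\}$ the function $V_2$ equals $V_1$ or its mirror image, while $({\rm H}_{V_1})$ holds on $B_R$ and $({\rm H}_{V_2})$ does not.
\end{proposition}

At the singularity, however, there is an exact criterion. We say that $({\rm H}_V)$ holds \emph{near the origin} if it holds on some ball $B_\rho$. We call $({\rm D}_v)$ \emph{non-oscillatory} if it has a positive solution on some interval $(0,\rho)$. For $V\ge0$ let
\[
c_0(V)=\sup\{c\ge0;\ ({\rm H}_{cV})\hbox{ holds near the origin}\},\qquad
\theta(V)=\lim_{\rho\to0}\ \sup_{u\in C_c^\infty(\R^n)\setminus\{0\}}\frac{\int_{B_\rho}Vu^2dx}{\int_{\R^n}|\nabla u|^2dx}.
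\]
The form bound $\theta(V)$ does not involve the Hardy term. It vanishes if $|x|^2V\to0$ or if $V\in L^{n/2}$.

\begin{theorem}\label{local}
Let $V\ge0$ be measurable in a neighbourhood of the origin.
\begin{enumerate}
\item If $({\rm H}_V)$ holds near the origin, then $\theta(V)\le1$ and $|x|^{2-n}V$ is integrable near the origin.
\item Assume that $\theta(V)<1$ and that $|x|^{2-n}V$ is integrable near the origin. For every small $\rho>0$ the functional
\begin{equation}\label{cell}
\int_{\R^n}\big(|\nabla h|^2-\one_{B_\rho}Vh^2\big)|x|^{2-n}dx
\end{equation}
has a unique minimizer $h$ among the functions with $\overline h\equiv1$ and $\int|\nabla h|^2|x|^{2-n}dx<\infty$. Put $v_V=\overline{Vh}$ on $(0,\rho)$. Then $v_V\ge0$, and
\[
({\rm H}_V)\hbox{ holds near the origin}\iff({\rm D}_{v_V})\hbox{ is non-oscillatory}.
\]
\end{enumerate}
Consequently $c_0(V)=0$ if $\theta(V)=\infty$ or if $|x|^{2-n}V$ is not integrable near the origin. In all other cases
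\begin{equation}\label{best}
c_0(V)=\sup\{c\ge0;\ c\,\theta(V)<1\hbox{ and }({\rm D}_{v_{cV}})\hbox{ is non-oscillatory}\}.
\end{equation}
\end{theorem}

For radial $V$ one has $h\equiv1$ and $v_V=V$. In general $v_V$ is the sum of a geometrically convergent series whose first term is $\overline V$. We do not decide $({\rm H}_V)$ in the borderline case $\theta(V)=1$, but this case has no effect on (\ref{best}). The next theorem says when the first term of the series is enough.

\begin{theorem}\label{mean}
Let $V\ge0$ satisfy $\theta\big(|\log|x||\,V\big)<\infty$, as is the case if $V\le C|x|^{-2}|\log|x||^{-1}$. Then $({\rm H}_V)$ holds near the origin if and only if $({\rm D}_{\overline V})$ is non-oscillatory.

On the other hand, let $\kappa>0$ be any function on $(0,1)$ with $\kappa(r)\to\infty$ as $r\to0$. There is a $V$ with $0\le V\le\kappa(|x|)|x|^{-2}|\log|x||^{-1}$ such that $({\rm D}_{\overline V})$ has a positive solution on $(0,1)$, and yet $({\rm H}_V)$ fails on every ball $B_\rho$.
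\end{theorem}

We also obtain two statements on general domains. In the second, ${\rm cap}$ is the ordinary Newtonian capacity relative to $\Omega$.

\begin{corollary}\label{modulo}
Let $\Omega\ni0$ be a bounded domain. Let $V$ be as in part 2 of Theorem \ref{local}, with $V\in L^{n/2}(\Omega\setminus B_r)$ for all $r>0$. Then $({\rm D}_{v_V})$ is non-oscillatory if and only if, for some $C\ge0$,
\begin{equation}\label{lower}
\int_\Omega|\nabla u|^2dx-\nu^2\int_\Omega\frac{u^2}{|x|^2}dx\ge\int_\Omega Vu^2dx-C\int_\Omega u^2dx\quad\hbox{for all }u\in H^1_0(\Omega).
\end{equation}
\end{corollary}

\begin{corollary}\label{admissible}
Let $\Omega\ni0$ be a bounded domain and let $V\ge0$ be measurable. Then $c(V)>0$ if and only if
\begin{equation}\label{two}
\sup_{E\subset\Omega\ {\rm compact}}\frac{\int_EV\,dx}{{\rm cap}(E,\Omega)}<\infty
\qquad\hbox{and}\qquad
\limsup_{r\to0}\,|\log r|\int_{B_r}\frac{V\,dx}{|x|^{n-2}}<\infty .
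\end{equation}
\end{corollary}

Several of our tools are borrowed. Separating the radial part of $u$ from the rest goes back at least to Solomyak \cite{So} and Birman--Laptev \cite{BL}, and is used in \cite{FT,DFLNN}. Combining H\"older's inequality with a sharp inequality on the sphere is the idea of \cite{HL}. The function $h$ plays the part of a corrector in homogenization. The constants are preserved here because of Lemmas \ref{frequency} and \ref{stable} and the positivity of $Vh$.

\section{Inequalities on the line and on the sphere}
Solutions of ordinary differential equations are understood in the Carath\'eodory sense. The first lemma is classical Sturm theory; see \cite[Chapter XI]{Har}.

\begin{lemma}\label{sturm}
Let $I$ be an open interval, let $a\in L^1_{\rm loc}(I)$, and let $P$ be measurable and bounded between two positive constants. The following are equivalent:
\begin{enumerate}
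\item $(Pz')'+az=0$ has a positive solution on $I$;
\item $(Pz')'+az\le0$ has a positive solution on $I$;
\item $\int af^2\le\int Pf'^2$ for all $f\in C_c^\infty(I)$.
\end{enumerate}
\end{lemma}

Let $I=(T,\infty)$ with $T\ge-\infty$. For $\mu>0$, let $G_\mu$ be the Dirichlet Green function of $-\frac{d^2}{dt^2}+\mu^2$ on $I$. Its diagonal is
\[
\Gamma_\mu(t)=G_\mu(t,t)=\int_0^{t-T}e^{-2\mu\tau}d\tau=\frac{1-e^{-2\mu(t-T)}}{2\mu}.
\]

\begin{lemma}\label{frequency}
Let $A\ge0$ satisfy $\int Af^2\le\int(f'^2+\nu^2f^2)$ for all $f\in H^1_0(I)$. Then for every $\mu\ge\nu$,
\[
\int A\,\frac{\Gamma_\nu}{\Gamma_\mu}\,f^2\le\int(f'^2+\mu^2f^2)\quad\hbox{for all }f\in H^1_0(I).
\]
\end{lemma}
{\bf Proof:} By monotone convergence we may assume that $A$ is bounded with compact support. For $t\le t'$ we have $G_\mu(t,t')=y_1(t)y_2(t')$, where $y_1,y_2$ are positive solutions with $y_1'y_2-y_1y_2'=1$. Hence $(\log(y_1/y_2))'=1/\Gamma_\mu$, which gives the known formula (cf.\ \cite{DH})
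\[
G_\mu(t,t')=\sqrt{\Gamma_\mu(t)\Gamma_\mu(t')}\,\exp\Big(-\frac12\Big|\int_t^{t'}\frac{d\tau}{\Gamma_\mu(\tau)}\Big|\Big).
\]
Put $A_\mu=A\Gamma_\nu/\Gamma_\mu$. Since $\Gamma_\mu\le\Gamma_\nu$,
\[
0\le\sqrt{A_\mu(t)}\,G_\mu(t,t')\sqrt{A_\mu(t')}\le\sqrt{A(t)}\,G_\nu(t,t')\sqrt{A(t')}.
\]
By the Birman--Schwinger principle, the norms on $L^2(I)$ of these two kernels are the best constants in the conclusion and in the hypothesis respectively. \hfill$\Box$

\medskip
An equation in the variable $t$ is called non-oscillatory if it has a positive solution near $+\infty$.

\begin{lemma}\label{stable}
Let $b\ge0$ be locally integrable and let $C\ge0$. Let $P(t)\to1$ as $t\to+\infty$, with $P-1$ integrable near $+\infty$. If one of the equations
\[
z''+bz=0,\qquad (Pz')'+bz=0,\qquad z''+\Big(1+\frac Ct\Big)bz=0
\]
is non-oscillatory, then so are the other two.
\end{lemma}
{\bf Proof:} Let $P_1$ be $1$ or $P$, and let $z>0$ solve $(P_1z')'+bz=0$ near $+\infty$. The function $\pi=P_1z'$ is non-increasing. It is also non-negative, since otherwise $z$ would become negative. So $z$ is non-decreasing, $\pi$ is bounded, and $bz$ is integrable near $+\infty$.

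Put $P_2=\min(1,P)$ and
\[
z_1(t)=z(t)-\int_t^\infty\Big(\frac1{P_2}-\frac1{P_1}\Big)\pi\,d\tau .
\]
The integral is non-negative and tends to $0$, so $0<z_1\le z$ for large $t$. Moreover $P_2z_1'=\pi$, so $(P_2z_1')'=-bz\le-bz_1$. Since $P_2\le1$ and $P_2\le P$, Lemma \ref{sturm} shows that the first two equations are both non-oscillatory.

Now take $P_1=1$ and put
\[
z_2(t)=z(t)-C\int_t^\infty\Big(1-\frac t\tau\Big)b(\tau)z(\tau)\,d\tau .
\]
Again $0<z_2\le z$ for large $t$, and $z_2''=-(1+C/t)bz\le-(1+C/t)bz_2$. So the third equation is non-oscillatory. The passage from the third equation to the first is immediate from Lemma \ref{sturm}. \hfill$\Box$

\medskip
The last lemma is due to Beckner \cite{Be}. We write $f_k$ for the projection of $f$ on the spherical harmonics of degree $k$.

\begin{lemma}\label{beckner}
If $2<q\le\frac{2(n-1)}{n-2}$, then $\|f\|_{L^q(\Sp)}^2\le\sum_{k\ge0}\big(1+(q-2)k\big)\|f_k\|_{L^2(\Sp)}^2$.
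\end{lemma}
{\bf Proof:} Put $\beta=(n-1)/q$ and $\alpha=(n-1)(1-2/q)\in(0,1]$. Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li}, in the form given in \cite{Be}, states that
\[
\|f\|_q^2\le\sum_{k\ge0}\gamma_k\|f_k\|_2^2,\qquad\gamma_k=\prod_{j=0}^{k-1}\frac{j+\beta+\alpha}{j+\beta}.
\]
Here $\gamma_0=1$ and $\gamma_1=q-1$. The ratio of $\gamma_{k+2}-\gamma_{k+1}$ to $\gamma_{k+1}-\gamma_k$ is $(k+\beta+\alpha)/(k+\beta+1)\le1$. Hence $\gamma_k\le1+(q-2)k$. \hfill$\Box$

\section{Proof of the main theorems}
We work on the cylinder $\Cy=\R\times\Sp$, with its product metric and measure. Set
\[
x=e^{-t}\omega,\qquad u(x)=|x|^{-\nu}w(t,\omega),\qquad U(t,\omega)=|x|^2V(x).
\]
Up to one common constant factor, the integrals of $|\nabla u|^2$, $u^2/|x|^2$, $Vu^2$ and $|x|^{2-n}V$ become
\[
\int_\Cy(|\nabla w|^2+\nu^2w^2),\qquad\int_\Cy w^2,\qquad\int_\Cy Uw^2,\qquad\int_\Cy U.
\]
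Let $T=-\log R$ and $I=(T,\infty)$. Since $C_c^\infty(B_R\setminus\{0\})$ is dense in $H^1_0(B_R)$ and $\nu^2+U\ge0$, Fatou's lemma shows that $({\rm H}_V)$ on $B_R$ is equivalent to
\begin{equation}\label{Q}
Q(w):=\int_\Cy\big(|\nabla w|^2-Uw^2\big)\ge0\quad\hbox{for all }w\in C_c^\infty(I\times\Sp).
\end{equation}
In the same way (\ref{Q}) extends to $H^1_0(I\times\Sp)$. With $z(t)=y(e^{-t})$ and $a(t)=r^2v(r)$, the equation $({\rm D}_v)$ becomes $z''+az=0$.

Testing (\ref{Q}) with functions of $t$ alone gives
\begin{equation}\label{radial}
\int\overline Uf^2\le\int f'^2\quad\hbox{for all }f\in C_c^\infty(I).
\end{equation}
Suppose $U\ge0$ and $T>-\infty$. Let $f$ rise linearly from $0$ at $T$ to $1$ at $t$, stay equal to $1$ for a long time, and then decay very slowly. We obtain Hille's condition \cite{Hi}
\begin{equation}\label{hille}
\int_t^\infty\overline U\le\frac1{t-T}\quad\hbox{for }t>T.
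\end{equation}

Finally, let $\Hs=\{g\in H^1(\Cy);\ \overline g\equiv0\}$. The Poincar\'e inequality on $\Sp$ gives $\|g\|_2^2\le\|\nabla g\|_2^2/(n-1)$ on $\Hs$. So $\Hs$ is a Hilbert space for the norm $\|\nabla g\|_2$.

\medskip
\noindent{\bf Proof of Theorem \ref{global}:} That 2) implies 1) follows from (\ref{radial}) for $V=v(|x|)$ and Lemma \ref{sturm}.

Assume 1). By Lemma \ref{sturm}, the function $A=\nu^2+a\ge0$ satisfies the hypothesis of Lemma \ref{frequency}. Put $m_k=\Gamma_\nu/\Gamma_{\nu+k}$. Since $e^{-(t-T)}=r/R=s$,
\[
m_1=\frac{n(1-s^{n-2})}{(n-2)(1-s^n)}\in\Big(1,\frac n{n-2}\Big].
\]
Hence $q(t)=1+m_1(t)$ lies in the range of Lemma \ref{beckner}. The exponent in (\ref{p}) is $p=(m_1+1)/(m_1-1)$, that is, $1/p+2/q=1$.

The function $\mu\mapsto1/\Gamma_\mu(t)=\mu+\mu\coth(\mu(t-T))$ is convex. Therefore
\[
m_k\ge1+k(m_1-1)=1+(q-2)k\quad\hbox{for all }k\ge0.
\]
The condition $MV\le v$ says that $\|\nu^2+U(t,\cdot)\|_p\le A(t)$. Let $w\in C_c^\infty(I\times\Sp)$. By H\"older's inequality and Lemma \ref{beckner},
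\[
\int_\Sp(\nu^2+U)w^2\le A(t)\|w(t,\cdot)\|_{q(t)}^2\le\sum_{k\ge0}A(t)m_k(t)\|w_k(t,\cdot)\|_2^2 .
\]
Integrate in $t$, and apply Lemma \ref{frequency} with $\mu=\nu+k$ to the coefficients of $w_k$ in an orthonormal basis. Since $(\nu+k)^2=k(k+n-2)+\nu^2$, we get
\[
\int_\Cy(\nu^2+U)w^2\le\sum_{k\ge0}\int_\Cy\big(|\partial_tw_k|^2+(\nu+k)^2w_k^2\big)=\int_\Cy(|\nabla w|^2+\nu^2w^2).
\]
This is (\ref{Q}), so 2) holds.

We turn to optimality. There is a number $p_1>1$ such that $E=\{t;\ \tilde p\le p_1<p\}$ has positive measure. Let $t_0\in E$ be a density point, and let $q_1=2p_1/(p_1-1)$. Then $q_1-1>m_1(t_0)$. For $Y=\sqrt n\,\omega_1$ we have $\|1+\lambda Y\|_{q_1}^2=1+(q_1-1)\lambda^2+o(\lambda^2)$. Fix a small $\lambda>0$ such that
\begin{equation}\label{break}
\|1+\lambda Y\|_{q_1}^2>1+m_1(t_0)\lambda^2 .
\end{equation}
Choose a bounded $\Phi\ge0$ with $\|\Phi\|_{p_1}=1$ and $\int_\Sp\Phi(1+\lambda Y)^2=\|1+\lambda Y\|_{q_1}^2$. With $E_\varepsilon=E\cap(t_0-\varepsilon,t_0+\varepsilon)$, define $v$ and $V$ by
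\[
\nu^2+a=A_\varepsilon:=\one_{E_\varepsilon}\Big/\int_{E_\varepsilon}\Gamma_\nu,\qquad\nu^2+U=A_\varepsilon\Phi .
\]
Every $f\in H^1_0(I)$ satisfies $f(t)^2\le\Gamma_\nu(t)\int(f'^2+\nu^2f^2)$, so 1) holds by Lemma \ref{sturm}. Also $MV\le v$ when $M$ is formed with $\tilde p$. Now take
\[
w(t,\omega)=\frac{G_\nu(t,t_0)}{\Gamma_\nu(t_0)}+\lambda Y(\omega)\frac{G_{\nu+1}(t,t_0)}{\Gamma_{\nu+1}(t_0)}.
\]
Then
\[
\int_\Cy(|\nabla w|^2+\nu^2w^2)=\frac{1+m_1(t_0)\lambda^2}{\Gamma_\nu(t_0)},\qquad
\lim_{\varepsilon\to0}\int_\Cy A_\varepsilon\Phi w^2=\frac{\|1+\lambda Y\|_{q_1}^2}{\Gamma_\nu(t_0)} .
\]
By (\ref{break}), $Q(w)<0$ for small $\varepsilon$. \hfill$\Box$

\begin{remark}\rm
This counterexample changes sign, and the optimality of (\ref{p}) refers to the class $V\ge-\nu^2/|x|^2$. Even within the class $V\ge0$, no exponent $p_1<n-1$ is possible when $R<\infty$. Indeed, take $U=\beta\Phi\one_{E_\varepsilon}/|E_\varepsilon|$ with $\beta>0$ fixed and small. By Minkowski's inequality, the implication from 1) to 2) would then bound the trace map from $H^1_0(I\times\Sp)$ to $L^{q_1}(\{t_0\}\times\Sp)$. This is false for $q_1>2(n-1)/(n-2)$.
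\end{remark}

\noindent{\bf Proof of Proposition \ref{norule}:} Let $D_1,D_2$ be small balls compactly contained in $B_R\cap\{x_1>0\}$, with $\inf_{D_1}|x|>L\sup_{D_2}|x|$. Denote reflection in $\{x_1=0\}$ by a star, and put
\[
V^+=|x|^{-2}\one_{D_1\cup D_2},\qquad V^-=|x|^{-2}\one_{D_1\cup D_2^*}.
\]
Let $G>0$ be the Dirichlet Green function of the Laplacian on $I\times\Sp$. Then $1/c(V^\pm)$ is the norm of the compact operator with kernel $G$ on $L^2({\rm supp}\,V^\pm)$.

For $x,y$ in the half $\{\omega_1>0\}$, the difference $G(x,y)-G(x,y^*)$ is the Green function of that half, so it is positive. Identify $D_2^*$ with $D_2$. The two kernels then agree on $D_1\times D_1$ and $D_2\times D_2$, and that of $V^+$ is strictly larger on $D_1\times D_2$. Testing with the positive top eigenfunction for $V^-$ gives $c(V^+)<c(V^-)$. Take $c$ strictly between these numbers, $V_1=cV^-$ and $V_2=cV^+$. \hfill$\Box$

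\medskip
\noindent{\bf Proof of Theorem \ref{local}:} On the cylinder, $\theta(V)=\lim_{T\to\infty}\theta_T$, where $\theta_T$ is the best constant in
\[
\int_{\{t>T\}}Uw^2\le\theta_T\int_\Cy(|\nabla w|^2+\nu^2w^2),\qquad w\in H^1(\Cy).
\]

Suppose that (\ref{Q}) holds on $(T,\infty)\times\Sp$. The integrability in part 1 follows from (\ref{hille}). Given $\varepsilon>0$, take a smooth $\eta(t)\in[0,1]$ that vanishes for $t\le T+1$, equals $1$ for $t\ge T'$, and satisfies $|\eta'|\le\varepsilon$. Then $|\nabla(\eta w)|^2\le(1+\varepsilon^2/\nu^2)(|\nabla w|^2+\nu^2w^2)$. Applying (\ref{Q}) to $\eta w$ gives $\theta_{T'}\le1+\varepsilon^2/\nu^2$. This proves part 1. We prove part 2 in four steps.

\smallskip
\emph{Step 1: The minimizer.} Write $g\in\Hs$ as $g^{\rm lo}+g^{\rm hi}$, where $g^{\rm lo}$ contains the spherical harmonics of degree at most $N$. Then $\|g^{\rm lo}\|_\infty\le C_N\|\nabla g\|_2$ and $\|g^{\rm hi}\|_2\le\|\nabla g\|_2/N$. Hence
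\[
\Big(\int_{\{t>T\}}Ug^2\Big)^{1/2}\le\Big[C_N\Big(\int_{\{t>T\}}U\Big)^{1/2}+\theta_T^{1/2}\Big(1+\frac{\nu^2}{N^2}\Big)^{1/2}\Big]\|\nabla g\|_2 .
\]
Fix $\gamma\in(\theta(V),1)$. Choose first $N$ and then $T=-\log\rho$ large, and replace $U$ by $U\one_{\{t>T\}}$. We then have $\theta_T<1$ and
\begin{equation}\label{coercive}
\int_\Cy Ug^2\le\gamma\|\nabla g\|_2^2\quad\hbox{for }g\in\Hs,\qquad\qquad\gamma+C_0\int_\Cy U<1 ,
\end{equation}
where $C_0=C_0(n)$ is the constant of Step 2. In particular $Q$ is a bounded quadratic form on $H^1(\Cy)$, and $Q(g)\ge\delta\|g\|_{H^1}^2$ on $\Hs$ with $\delta=(1-\gamma)/2$.

For $h=1+g$, the functional (\ref{cell}) is a constant multiple of $Q(g)-2\int Ug-\int U$. The linear term is continuous on $\Hs$ because $U\in L^1(\Cy)$. So there is a unique minimizer $h=1+\chi$ with $\chi\in\Hs$, and it satisfies
\begin{equation}\label{EL}
\int_\Cy\nabla\chi\cdot\nabla g=\int_\Cy Uhg\quad\hbox{for all }g\in\Hs.
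\end{equation}
Put $b=\overline{Uh}\in L^1(\R)$, so that $b(t)=r^2v_V(r)$ for $t>T$. For compactly supported $\zeta\in H^1(\Cy)$, apply (\ref{EL}) to $\zeta-\overline\zeta$. Since $\overline{\partial_t\chi}=0$, we find
\begin{equation}\label{weak}
\int_\Cy(\nabla h\cdot\nabla\zeta-Uh\zeta)=-\int_\R b\,\overline\zeta\,dt .
\end{equation}

\emph{Step 2: $b\ge0$.} Let $\psi=\sqrt U\in L^2(\Cy)$; we may assume that $\psi\ne0$. Define $J:\Hs\to L^2(\Cy)$ by $Jg=\psi g$, and let $K=JJ^*$. Then $0\le K\le\gamma$. With $\varphi=\psi h$, equation (\ref{EL}) reads $\chi=J^*\varphi$, so $\varphi=\psi+K\varphi$.

Let $k_\tau$ be the heat kernel of $\Sp$. It is positive, and $|k_\tau-1|\le Ce^{-(n-1)\tau}$ for $\tau\ge1$. So the kernel of $F\mapsto e^{\tau\Delta}(F-\overline F)$ on $\Cy$ satisfies, for all $\tau>0$,
\[
(4\pi\tau)^{-1/2}e^{-(t-t')^2/4\tau}\big(k_\tau(\omega,\omega')-1\big)\ge-C\tau^{-1/2}e^{-(n-1)\tau}.
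\]
Let $-C_0$ be the integral of the right side over $(0,\infty)$. If $0\le\varphi_i\in L^2$ and $F_i=\psi\varphi_i\in L^2$, then
\[
\langle\varphi_1,K\varphi_2\rangle=\int_0^\infty\langle F_1,e^{\tau\Delta}(F_2-\overline{F_2})\rangle\,d\tau\ge-C_0\langle\varphi_1,\psi\rangle\langle\varphi_2,\psi\rangle .
\]
By truncation, the resulting inequality holds for all non-negative $\varphi_i\in L^2$. Thus $K_1=K+C_0\langle\cdot,\psi\rangle\psi$ preserves positivity, and $\|K_1\|<1$ by (\ref{coercive}).

Now $(1-K_1)\varphi$ is a scalar multiple of $\psi$. So $\varphi$ is a scalar multiple of $\sum_{j\ge0}K_1^j\psi\ge0$. Since $\langle\varphi,\psi\rangle=\langle(1-K)^{-1}\psi,\psi\rangle>0$, we conclude that $\varphi\ge0$. Hence $b=\overline{\psi\varphi}\ge0$. Note also that $b=\sum_{j\ge0}\overline{\psi K^j\psi}$, which is the series mentioned in the introduction.

\smallskip
\emph{Step 3: Reduction to one variable.} Let $f\in C_c^\infty(\R)$ and $g\in\Hs$. We have
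\[
|\nabla(fh)|^2=f'^2h^2+\nabla h\cdot\nabla(f^2h),\qquad
\nabla(fh)\cdot\nabla g=\nabla h\cdot\nabla(fg)+f'(h\,\partial_tg-g\,\partial_th).
\]
Use (\ref{weak}) with $\zeta=f^2h$ and with $\zeta=fg$. Since $\overline h=1$ and $\overline g=\overline{\partial_tg}=0$, this gives
\begin{equation}\label{identities}
Q(fh)=\int_\R\big[(1+\overline{\chi^2})f'^2-bf^2\big]dt,\qquad
Q(fh,g)=\int_\Cy f'(\chi\,\partial_tg-g\,\partial_t\chi),
\end{equation}
where $Q(\cdot,\cdot)$ is the bilinear form of $Q$.

For $j\in\mathbb Z$ let $I_j=[j,j+1)$ and $\Cy_j=I_j\times\Sp$. Define $e(t)=\|\chi\|_{H^1(\Cy_j)}^2$ for $t\in I_j$. Because $\chi\in H^1(\Cy)$, the function $e$ is bounded, integrable, and tends to $0$ at infinity. Every $\zeta\in H^1(\Cy_j)$ satisfies $\sup_{t\in I_j}\|\zeta(t,\cdot)\|_2^2\le2\|\zeta\|_{H^1(\Cy_j)}^2$. Applying this to $\chi$ and to $g$, we get $\overline{\chi^2}\le2e$ and
\[
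2|Q(fh,g)|\le4\sqrt2\sum_j\Big(\int_{I_j}ef'^2\Big)^{1/2}\|g\|_{H^1(\Cy_j)}\le Q(g)+\frac8\delta\int_\R ef'^2 .
\]
Any $w\in C_c^\infty(\Cy)$ can be written as $fh+g$, with $f=\overline w$ and $g=(w-f)-f\chi\in\Hs$. Therefore
\begin{equation}\label{sandwich}
Q(w)\ge\int_\R\Big[\Big(1-\frac{8e}\delta\Big)\overline w'^{\,2}-b\,\overline w^{\,2}\Big]dt,\qquad
Q(fh)\le\int_\R\big[(1+2e)f'^2-bf^2\big]dt .
\end{equation}

\emph{Step 4: Conclusion.} Suppose that $z''+bz=0$ is non-oscillatory. By Step 2, Lemma \ref{stable} applies with $P=1-8e/\delta$. By Lemma \ref{sturm}, the first integral in (\ref{sandwich}) is then non-negative whenever $w$ is supported in $\{t>T'\}$ with $T'$ large. So $({\rm H}_V)$ holds near the origin.

Conversely, suppose that (\ref{Q}) holds on $\{t>T'\}$ for some $T'\ge T$. Then $Q(fh)\ge0$ for all $f\in C_c^\infty(T',\infty)$. By (\ref{sandwich}) and Lemma \ref{sturm}, the equation $((1+2e)z')'+bz=0$ is non-oscillatory. By Lemma \ref{stable}, so is $z''+bz=0$. This proves part 2.

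The last assertions follow by applying parts 1 and 2 to $cV$. Indeed, part 1 gives $c\,\theta(V)<1$ whenever $0<c<c_0(V)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{mean}:} Necessity follows from (\ref{radial}) and Lemma \ref{sturm}. For sufficiency, the hypothesis on $V$ provides $C,T>0$ such that
\[
\int_{\{t>T\}}t\,Ug^2\le C\|\nabla g\|_2^2\quad\hbox{for }g\in\Hs .
\]
By Lemmas \ref{sturm} and \ref{stable}, we may enlarge $T$ so that $T\ge2C$ and $\int(1+2C/t)\overline Uf^2\le\int f'^2$ for all $f\in C_c^\infty(T,\infty)$. Let $w\in C_c^\infty((T,\infty)\times\Sp)$, $f=\overline w$ and $g=w-f$. For $t\ge2C$ we have $w^2\le(1+2C/t)f^2+(t/C)g^2$. Hence
\[
\int_\Cy Uw^2\le\int_\R f'^2+\|\nabla g\|_2^2=\|\nabla w\|_2^2 .
\]

For the counterexample we construct $U\ge0$ by induction, together with a positive concave solution $z$ of $z''+\overline Uz=0$ on $(0,\infty)$. Start with $U=0$ and $z=t$ on $(0,1]$. Suppose that both are defined for $t\le\tau$, with $\ell=z'(\tau)>0$. By concavity the tangent to $z$ at $\tau$ is $\ell(t+\beta)$ with $\beta\ge0$. Put $C_1=\tau+\beta+4$ and fix $\Lambda>\sqrt{8C_1}$.

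Since $n\ge3$, the space $H^1(\Sp)$ does not embed in $L^\infty$. So there is $Y\in C^\infty(\Sp)$ with mean zero, $\|Y\|_{H^1}\le1$ and $\max Y>\Lambda$. Let $\Phi\ge0$ be bounded, of mean one, and supported in $\{Y\ge\Lambda\}$.

Let $T>\tau+1$ be large. On $[\tau,T]$ put $U=0$ and continue $z$ linearly. On $[T,T+1]$ put
\[
z''=-\ell(1-1/T),\qquad a=-z''/z,\qquad U=a\Phi.
\]
Then $z'(T+1)=\ell/T>0$ and $a\le1/T$. Moreover
\[
\alpha:=\int_T^{T+1}a\ge\frac{1-1/T}{T+1+\beta}\ge\frac1{2T}.
\]
For $T$ large, $U\le2\|\Phi\|_\infty/t\le\kappa(e^{-t})/t$ on $[T,T+1]$, which is the required bound.

Let $f$ and $\eta$ be the piecewise linear functions that equal $1$ on $[T,T+1]$ and vanish outside $[\tau,T+1+T^2]$ and $[T-1,T+2]$ respectively. For $T$ large,
\[
\int f'^2-\alpha\le\frac1{T-\tau}+\frac1{T^2}-\frac{1-1/T}{T+1+\beta}\le\frac{C_1}{T^2},\qquad\|\nabla(\eta Y)\|_2^2\le2 .
\]
Take $w=f+\lambda\eta Y$ with $\lambda=\Lambda\alpha/2$. However $U\ge0$ is continued beyond $T+1$, we have $\int Uw^2\ge\alpha(1+2\lambda\Lambda)$. Therefore
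\[
Q(w)\le\frac{C_1}{T^2}+2\lambda^2-2\lambda\Lambda\alpha\le\frac{C_1-\Lambda^2/8}{T^2}<0 .
\]
Now repeat the construction with $T+1$ in place of $\tau$. The test functions are supported in $\{t\ge\tau\}$ with $\tau\to\infty$, so $({\rm H}_V)$ fails on every ball. \hfill$\Box$

\section{Applications}
We first insert angular factors in the classical improvements, and then prove the two corollaries.

\medskip
\noindent{\bf 1) The Brezis--V\'azquez inequality.} Let $z_0$ be the first zero of the Bessel function $J_0$. The function $J_0(z_0r/R)$ is a positive solution of $({\rm D}_v)$ for $v=z_0^2/R^2$. Let $\Phi\ge0$ be any measurable function on $B_R$ with $\|\Phi(r\,\cdot)\|_{L^{p(r)}(\Sp)}\le1$ for all $r$. Theorem \ref{global} gives
\[
\int_{B_R}|\nabla u|^2dx\ge\int_{B_R}\Big(\frac{\nu^2}{|x|^2}+\frac{z_0^2}{R^2}\Big)\Phi(x)\,u^2dx\quad\hbox{for }u\in H^1_0(B_R).
\]
The choice $\Phi\equiv1$ is the sharp inequality of \cite{BV}.

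\medskip
\noindent{\bf 2) The Filippas--Tertikas inequalities.} Let $X_1(r)=(1-\log r)^{-1}$ and $X_{j+1}=X_1\circ X_j$. Let $\Phi_1,\dots,\Phi_k$ satisfy $\overline{\Phi_j}\equiv1$ and $0\le\Phi_j\le C/X_1(|x|)$. For $c\ge0$ put
\[
V=\frac1{4|x|^2}\sum_{j=1}^{k-1}\Phi_j\,X_1^2\cdots X_j^2+\frac c{|x|^2}\,\Phi_k\,X_1^2\cdots X_k^2 ,
\]
with the $X_i$ evaluated at $|x|$. The mean $\overline V$ is the radial potential of \cite{FT}, and $({\rm D}_{\overline V})$ is non-oscillatory exactly when $c\le\frac14$; see \cite{FT,GM1}. By Theorem \ref{mean}, $({\rm H}_V)$ holds near the origin if and only if $c\le\frac14$. So all the sharp constants, including the endpoint, are unaffected by the factors $\Phi_j$.

\medskip
\noindent{\bf Proof of Corollary \ref{modulo}:} Suppose that $({\rm D}_{v_V})$ is non-oscillatory, so that $({\rm H}_V)$ holds on some $B_r\subset\Omega$. Choose smooth $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$, $\eta_1\in C_c^\infty(B_r)$ and $\eta_1=1$ near $0$. Then
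\[
\int|\nabla u|^2\ge\int|\nabla(\eta_1u)|^2+\int|\nabla(\eta_2u)|^2-C\int u^2.
\]
Apply $({\rm H}_V)$ to $\eta_1u$. On $\Omega\cap{\rm supp}\,\eta_2$ the potential $\nu^2|x|^{-2}+V$ belongs to $L^{n/2}$. It is therefore the sum of a bounded function and a function of small $L^{n/2}$ norm, and Sobolev's inequality applied to $\eta_2u$ gives (\ref{lower}).

Conversely, test (\ref{lower}) with $w=fh$, where $f\in C_c^\infty(T',\infty)$ and $T'>0$ is large. By (\ref{sandwich}) and the boundedness of $\overline{h^2}$,
\[
\int bf^2\le\int(1+2e(t))f'^2+C'\int\exp(-2t)f^2 .
\]
The Cauchy--Schwarz inequality gives $f(t)^2\le\exp(t)\int\exp(-\tau)f'(\tau)^2d\tau$. So the last term is at most $C'\int\exp(-t)f'^2$. Lemmas \ref{sturm} and \ref{stable}, with $P=1+2e(t)+C'\exp(-t)$, complete the proof. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{admissible}:} By Maz'ya's theorem \cite[Chapter 2]{Ma}, the first condition in (\ref{two}) is equivalent to
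\begin{equation}\label{mazya}
\int_\Omega Vu^2dx\le C\int_\Omega|\nabla u|^2dx\quad\hbox{for all }u\in C_c^\infty(\Omega).
\end{equation}
If $c(V)>0$, then (\ref{mazya}) clearly holds, and the second condition follows from (\ref{hille}).

Assume now (\ref{two}). Choose $T_0$ and $T>0$ such that $\{t\ge T\}\subset\Omega\subset\{t>T_0\}$ and $\int_t^\infty\overline U\le C/t$ for $t\ge T$. For $f_1\in C_c^\infty(T,\infty)$, integration by parts and the one-dimensional Hardy inequality give
\begin{equation}\label{oned}
\int\overline Uf_1^2\le2C\int\frac{|f_1f_1'|}{t}\le4C\int f_1'^2 .
\end{equation}
Let $w$ correspond to $u\in C_c^\infty(\Omega\setminus\{0\})$. Put $f=\overline w$ and $f_1=\eta f$, where $\eta(t)$ is smooth, vanishes for $t\le T+1$ and equals $1$ for $t\ge T+2$. Since $f$ vanishes for $t\le T_0$, we have $\int_{T_0}^{T+2}f^2\le C\int f'^2$. Writing $w-f_1=(w-f)+(1-\eta)f$, we obtain
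\[
\|f_1'\|_2+\|w-f_1\|_{H^1(\Cy)}\le C\|\nabla w\|_2 .
\]
The function $w-f_1$ is compactly supported in $\Omega\setminus\{0\}$. Apply (\ref{mazya}) to it and (\ref{oned}) to $f_1$. This yields $\int Uw^2\le C\|\nabla w\|_2^2$, that is, $c(V)>0$. \hfill$\Box$

\end{document}
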